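\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\jac}{jac}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\htt}{ht}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\tail}{tail}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\cB{\mathcal{B}}
\def\cL{\mathcal{L}}

\title{Deterministic bit complexity for computing one point in each
connected component of a real algebraic set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that sample points in all connected components of a real
algebraic set can be found without randomization, in bit complexity
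almost quadratic in the B\'ezout bound. For equations of degree $d$
in $n$ variables and any $\eta>0$, the cost is
$2^{O(n)}d^{(2+\eta)n}$ times a softly linear function of the height.

Elliott, Giesbrecht and Schost ({\em Bit complexity for computing one
point in each connected component of a smooth real algebraic set},
2022) analyzed a Monte Carlo algorithm for smooth complete
intersections of codimension $p$, with cost of order $d^{3n+2p+1}$.
Under a weaker assumption than theirs, we return the same kind of
output. Without any regularity assumption, we return at the same cost
a univariate representation that may have multiple roots. The main
tool is a deterministic algorithm for the endpoints of a homotopy,
which only uses short power series expansions at the start system.
\end{abstract}

\section{Introduction}

\paragraph*{Background and problem statement.}
Let $F=(f_1,\dots,f_p)$ be polynomials in $\Z[X_1,\dots,X_n]$ of
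degree at most $d\ge2$ and height at most $b\ge1$, given in dense
form, and let $V=V(F)\subset\C^n$. We look for a finite set that meets
every connected component of $V\cap\R^n$. Such a set tells us whether
$F$ has a real zero, and many other algorithms in real geometry start
from it.

Two families of algorithms are known. Those in the first family,
going back to~\cite{GV}, are deterministic and need no regularity.
They take $b\,d^{O(n)}$ bit operations~\cite[Chapters~12 and~13]{BPR},
with a large constant in the exponent. Those in the second family use
polar varieties in random coordinates~\cite{BGHM,SS} and have explicit
exponents. When $\langle F\rangle$ is radical and $V$ is smooth and
equidimensional of dimension $n-p$, Elliott, Giesbrecht and
Schost~\cite{EGS} obtain the bound
\begin{equation}\label{eq:egs}
O^\sim\big(d^{3n+2p+1}\log(1/\epsilon)(b+\log(1/\epsilon))\big)
\end{equation}
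for error probability $\epsilon$. With Gillot and Safey El
Din~\cite{EGGSS}, they refined it, for $d>2$, to
\begin{equation}\label{eq:eggss}
O^\sim\Big(\log(1/\epsilon)(b+d\log(1/\epsilon))
\tbinom np^2\tbinom{n+d}{d}d^{2p}(d-1)^{2(n-p)}\Big).
\end{equation}
For fixed $n$, this is cubic in $d^n$. So is the Monte Carlo algorithm
of~\cite{BGS}, which samples the complement of a smooth hypersurface.
An almost quadratic bound is known for solving sufficiently generic
square systems~\cite{HL}, again by a probabilistic algorithm.

Randomness is used in these works to put the geometry in general
position, to pick a linear form that separates the solutions, and to
pick a prime of good reduction. Each choice has on the order of $d^n$
potentially bad values or more, so exhaustive search raises the
exponent. Even in two variables, finding a separating form has been
the bottleneck of deterministic algorithms~\cite{BLMPR}. In this
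paper we make all three choices deterministically, in almost
quadratic time.

\paragraph*{Data structures.}
If $f$ has rational coefficients with least common denominator $v$,
its {\em height} $\htt(f)$ is the logarithm of the largest among $v$
and the absolute values of the coefficients of $vf$.

Following~\cite{ABRW,Rouillier}, finite sets are encoded by univariate
polynomials. We call {\em generalized parameterization} a tuple
$(q,v_1,\dots,v_n)$ in $\Q[T]$, with $q$ monic and $\deg v_i<\deg q$,
such that no rational function $v_i/q'$ has a pole at a root of $q$.
Its {\em zeros} are the values of $(v_1/q',\dots,v_n/q')$ at the roots
of $q$. At a root $\tau$ of multiplicity $\mu$, the $i$-th coordinate
is thus $v_i^{(\mu-1)}(\tau)/q^{(\mu)}(\tau)$. If $q$ is squarefree,
and if we are also given a $\Q$-linear form $\lambda$ with
$\lambda(v_1,\dots,v_n)\equiv Tq'\bmod q$, we have a {\em
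zero-dimensional parameterization}. This is the output format
of~\cite{EGS,EGGSS}.

\paragraph*{Main results.}
The first theorem covers all inputs of~\cite[Theorem~1.1]{EGS}. It
also allows $V$ to be singular away from $\R^n$.

\begin{theorem}\label{theo:smooth}
For every $\eta>0$, there exist a constant $C$ and a deterministic
algorithm with the following specification. Given $F$ as above, with
$p\le n$ and $\jac(F)$ of rank $p$ at all points of $V\cap\R^n$, it
returns a zero-dimensional parameterization of a subset of $V$ that
meets every connected component of $V\cap\R^n$. It uses at most
\begin{equation}\label{eq:main}
C^n\,d^{(2+\eta)n}\,b\,(1+\log b)^C
\end{equation}
bit operations. The output has degree at most
$\binom np d^p(d-1)^{n-p}$ and height at most $C^nd^n(b+\log d)$.
\end{theorem}

The second theorem applies to all real algebraic sets. Its bound on
$p$ is harmless, since more equations would be linearly dependent.

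\begin{theorem}\label{theo:general}
For every $\eta>0$, there exist a constant $C$ and a deterministic
algorithm which, given any $F$ as above with $p\le(d+1)^n$, returns a
generalized parameterization within the bound~\eqref{eq:main}. The
real zeros of the output are those given by the real roots of $q$;
they lie on $V$ and meet every connected component of $V\cap\R^n$. The
output has degree at most $C^nd^n$ and height at most
$C^nd^n(b+\log d)$.
\end{theorem}

For fixed $n$, the cost is $O^\sim(d^{2n+\eta}b)$ for any $\eta>0$.
Ignoring logarithmic factors, there is an absolute constant $d_0$ such
that~\eqref{eq:main}, with $\eta=1/4$, is below~\eqref{eq:egs} for
$d\ge d_0$ and below~\eqref{eq:eggss} for $d\ge\max(d_0,n^2)$. For
bounded $d$ and large $n$, the randomized bound~\eqref{eq:eggss}
remains smaller. The leading term $2n$ of our exponent matches the
size of the output: in the worst case, the product of the degree and
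height of a zero-dimensional parameterization is at least
$d^{2n}/2^{O(n)}$, up to a logarithmic factor
(Proposition~\ref{prop:lower}).

Both algorithms deform a square system $H$ into
$Y_i^{e_i}-1=sH_i(Y)$, and compute the limits of the solutions as
$s\to\infty$, as in Canny's method~\cite{Canny}. With $D$ solutions,
the usual approach expands each of them to order about $D$ in $s$,
which takes $D^2$ operations modulo each of about $Db$ primes. We
reduce the cost per prime to $D^{1+\eta}$, for any $H$, however
degenerate. The key observation is that a power of a function on the
solution curve can be replaced by a function that has the same limits
and only poles of small order, all above $s=0$. Short expansions at
$s=0$ then suffice. A differentiation trick discards the diverging
solutions without any generic choice. Finally, a single integer, the
leading coefficient of a discriminant, identifies the primes of good
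reduction.

We rely on several known ideas. Fast power projection is due to
Kedlaya and Umans~\cite{KU}, and was used for elimination
in~\cite{PS,HL,Villard}. Computing in a quotient algebra by deforming
it to a split one appears in~\cite{BCHS}; see also~\cite{AGS} for
resultants. Lemma~\ref{lemma:high} adapts Montgomery
reduction~\cite{Montgomery} and high-order lifting~\cite{Storjohann}.
Lemma~\ref{lemma:lucky} is in the spirit of the integrality results of
Dwork and Robba~\cite{DR}. Sampling by critical points of a distance
function is classical (see~\cite{RRS}), as is building a separating
form from forms in fewer variables (see~\cite{BS}).

\paragraph*{Further work.}
For singular inputs, we do not obtain a squarefree $q$ and a rational
linear form within the bound~\eqref{eq:main}. Dividing $q$, $q'$ and
the $v_i$ by $\gcd(q,q')$ removes the multiplicities, but the softly
linear gcd algorithms we know over $\Z[T]$ are
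randomized~\cite[Chapter~6]{GG}. We also do not know how to replace
$C^nd^{2n}$ by the square of the multihomogeneous B\'ezout number. The
constant $C$ is large, and we make no claim of practicality.

\paragraph*{Outline.}
Section~\ref{sec:prelim} sets up the deformation. We compute limits
over a prime field in Section~\ref{sec:field}, and over $\Q$ in
Section~\ref{sec:limits}. Section~\ref{sec:overview} presents the
algorithms and the three properties they require. These are enforced
in Sections~\ref{sec:center} and~\ref{sec:sep}, and
Section~\ref{sec:analysis} proves the theorems.

\section{Preliminaries}\label{sec:prelim}

\paragraph*{Conventions.}
We count bit operations on a random access machine. We freely use the
deterministic, softly linear algorithms of~\cite{GG} for products,
power series, univariate evaluation and interpolation, simultaneous
modular reduction and Chinese remaindering. For an integer polynomial
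$P$, $\|P\|$ is the sum of the absolute values of its coefficients. A
{\em simple root} of a square system is a root where the Jacobian
matrix is invertible.

\paragraph*{Admissible systems.}
To variables $Y=(Y_1,\dots,Y_m)$ we attach odd {\em exponents}
$e_1,\dots,e_m\ge3$. We assume that the largest one, $e$, is a
multiple of the others and that $2e+1$ is prime. Put
$D=e_1\cdots e_m$. Give $Y_i$ the weight $2/e_i$, give a new variable
$s$ the weight $1$, and let $w(P)$ be the largest weight of a monomial
of $P$. The field $k$ is $\Q$, or $\F_\ell$ for a prime $\ell>D$. A
system $H\in k[Y]^m$ is {\em admissible} if $w(H_i)\le1$ for all $i$.

\paragraph*{The deformation.}
For $H$ admissible, let
\[
\Phi_i=Y_i^{e_i}-1-sH_i(Y),\qquad A=k[s,Y]/\langle\Phi_1,\dots,\Phi_m\rangle .
\]
As polynomials in $Y$, the $\Phi_i$ are monic with pairwise coprime
leading monomials $Y_i^{e_i}$. Hence $A$ is free of rank $D$ over
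$k[s]$, with basis the monomials $Y^\alpha$, $0\le\alpha_i<e_i$. The
same holds over $\Z$ if $H$ has integer coefficients. We write $\Tr$
and $\Nm$ for the trace and norm down to $k[s]$ or $k(s)$.

Let $E$ be the $k$-span of the basis. Any $a\in A$ has a normal form
$\sum a_js^j$ with $a_j\in E$, whose weight and degree in $s$ we denote
by $w(a)$ and $\deg a$. Elements of $A\otimes k(s)$ likewise have
Laurent expansions at $s=0$, with coefficients in $E$. Rewriting
$Y_i^{e_i}$ as $1+sH_i$ does not increase weights, so
\[
w(aa')\le w(a)+w(a'),\qquad \deg a\le w(a)\le\deg a+2m .
\]
A {\em denominator} is an element of $A$ congruent modulo $s$ to a
non-zero constant. It is invertible in $A\otimes k[[s]]$ and in
$A\otimes k(s)$. The basic example is
\[
J=Y_1\cdots Y_m\det(\partial\Phi_i/\partial Y_j),
\]
which has weight at most $2m$ and is congruent to $D$ modulo $s$.

\paragraph*{Branches.}
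Put $t=1/s$. Since $J$ is invertible in $A\otimes k(s)$, the system
$\Phi=0$ has $D$ distinct solutions in an algebraic closure of
$k((t))$. As the characteristic is zero or larger than $D$, they are
vectors of Puiseux series in $t$, of ramification index at most $D$.
We call them the {\em branches}. A series is {\em bounded} if it has no
negative exponent, and its {\em limit} is then its constant term.

For a branch $\xi$, let $\rho$ be the least non-negative number such
that $\xi_i=O(s^{2\rho/e_i})$ for all $i$, as $s\to\infty$. If
$\rho>0$, the equation $\Phi_i(\xi)=0$, for an index that attains the
bound, gives $2\rho\le1+\rho$. Hence $\rho\le1$, and for $a\in A$,
\begin{equation}\label{eq:growth}
a(\xi)=O(s^{w(a)}),\qquad \deg\Tr(a)\le w(a),\qquad
\deg\Nm(a)\le D\,w(a).
\end{equation}

\paragraph*{Limit sets.}
The {\em limit set} $Z(H)$ consists of the limits of the bounded
branches. Equivalently, it is the fiber at $t=0$ of the Zariski closure
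of the curve
\begin{equation}\label{eq:curve}
t\ne0,\qquad t(Y_i^{e_i}-1)=H_i(Y)\quad(1\le i\le m).
\end{equation}
Its points are roots of $H$. By Hensel's lemma, each simple root of $H$
is the limit of exactly one branch.

\paragraph*{Derivatives.}
The derivation $d/ds$ extends to a derivation $\partial$ of $A[1/J]$,
with $\partial Y=(\partial\Phi_i/\partial Y_j)^{-1}H$. By Cramer's rule,
if $a$ is a polynomial in $s$ and $Y$, then $J\partial a$ is given by a
polynomial of weight at most $w(a)+2m-1$. On branches,
$\vartheta=-s\partial$ acts as $t\,d/dt$.

\section{Limits over a prime field}\label{sec:field}

\subsection{Statement of the result}

In this section, $k=\F_\ell$, $H$ is admissible and $\omega=20m^2$.

\begin{prop}\label{prop:field}
For every $\eta>0$, there is a constant $C_0$ such that for
$\ell>C_0^mD$, the following tasks can be done deterministically in
$C_0^mD^{1+\eta}(\log\ell)^{C_0}$ bit operations.
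\begin{enumerate}
\item Given a denominator $h$ of weight at most $\omega$, compute
$\Nm(h)$.
\item Given also $G,G'\in A$ of weight at most $\omega$, such that
$g=G/h$ and $g'=G'/h$ are bounded on all branches, compute
\[
\tilde q=\prod_\xi\big(T-\lim g(\xi)\big),\qquad
\tilde v=\sum_\xi\lim g'(\xi)\,\frac{\tilde q}{T-\lim g(\xi)} .
\]
\end{enumerate}
\end{prop}

For the proof, fix an integer $c\ge1$ and let $B$ be the least integer
with $B^c>2\omega D$. Implied constants may depend on $c$, so that
$B^c=O(\omega D)$. A precision $K$ is {\em small} if $K=O(\omega B)$;
for $C_0$ large enough, $\ell$ exceeds $2\omega D$ and all precisions
used below. A task is {\em cheap} if it takes
\[
2^{O(m)}D\,B^\gamma(\log\ell)^{O(1)}
\]
bit operations, for some $\gamma$ {\em independent of $c$}. It is
enough to prove that both tasks are cheap, and then to take
$c\ge\gamma/\eta$.

\subsection{Computing at small precision}

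\begin{lemma}\label{lemma:arith}
For $K$ small, it is cheap to multiply in $A/(s^K)$, to invert a
denominator there, and to apply $\partial:A/(s^K)\to A/(s^{K-1})$.
\end{lemma}
\begin{proof}
In this proof, weights refer to $Y$ only. The monomials of weight at
most $4m$ lie in at most $\binom{3m}{m}\le8^m$ translates of the box
$\{0\le\alpha_i<e_i\}$. By Kronecker substitution, multiplying two
polynomials supported in the box reduces to a univariate product in
degree $O(2^mDK)$. Thus it is cheap to multiply polynomials of weight
at most $4m$.

To reduce such a polynomial $P$, write
$P=P_0+\sum_iP_i\cdot(Y_i^{e_i}-1)$, with $P_0$ supported in the box
and $w(P_i)\le w(P)-2$. Then $P=P_0+s\sum_iP_iH_i$ in $A$, and the sum
has weight at most $w(P)-1$. After $4m$ rounds we reach the normal
form. This covers products of normal forms.

Denominators are inverted by a geometric series. For $\partial$, we
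also need the determinants in Cramer's rule, and expansion by minors
gives them in $2^{O(m)}$ products.
\end{proof}

Taking $K$ large enough, we can also compute exactly with elements of
$A$ of small degree. Next, for $\kappa\in\{0,\dots,B-1\}^c$ and
$z=(z_0,\dots,z_{c-1})$, write $z^\kappa=\prod_\nu z_\nu^{\kappa_\nu}$.
The following lemma is the multimodular method of Kedlaya and
Umans~\cite{KU}; we include the short proof of the version we need.

\begin{lemma}\label{lemma:KU}
Let $x_1,\dots,x_D\in\Z^c$ have entries of at most $\beta$ bits, and
let $M$ be the $D\times B^c$ matrix $(x_j^\kappa)$. We can multiply
$M$, or its transpose, by a vector of $\beta$-bit integers in
$(D+B^c)(B\beta)^\gamma\log^{O(1)}(DB\beta)$ bit operations, with
$\gamma$ independent of $c$.
\end{lemma}
\begin{proof}
Put $\beta'=\log(DB\beta)$. The entries of the result have
$O(B\beta+\log D)$ bits, so it suffices to find them modulo that many
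primes, each of $O(\beta')$ bits. For one such prime, replace all data
by their least residues. The new integer problem has results of
$O(B\beta')$ bits, so it suffices to solve it modulo all primes
$\ell'$ up to a bound $O(B\beta')$.

Modulo $\ell'$, each row of $M$ is a row of the $c$-th Kronecker power
of the Vandermonde matrix $(x^i)_{x\in\F_{\ell'},\,0\le i<B}$. This
power, or its transpose, is applied one factor at a time in
$O((B\beta')^{c+1})$ operations. For $M$, we then read off the required
entries. For its transpose, we first add up the input entries attached
to equal rows.
\end{proof}

\begin{lemma}\label{lemma:proj}
Let $K$ be small and $y,z_0,\dots,z_{c-1}\in A/(s^K)$. It is cheap to
compute all traces $\Tr(yz^\kappa)\bmod s^K$. Given scalars
$u_\kappa\in k$, it is cheap to compute $\sum_\kappa u_\kappa z^\kappa$.
\end{lemma}
\begin{proof}
Let $A_0=A/(s)=k[Y]/\langle Y_i^{e_i}-1\rangle$. By the Leibniz rule,
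the Taylor map
\[
\sigma:A/(s^K)\to A_0[s]/(s^K),\qquad
a\mapsto\sum_{i<K}(\partial^ia\bmod s)\,\frac{s^i}{i!},
\]
is a homomorphism of $k[s]/(s^K)$-algebras. In the monomial bases it is
the identity modulo $s$. So it is an isomorphism, it preserves traces,
and in these bases its inverse is $\sum_{i<K}(1-\sigma)^i$. Both maps
are cheap, so we may work in $A_0[s]/(s^K)$.

Lift the data to $\Z[s,Y]/\langle Y_i^{e_i}-1\rangle$, with
coefficients in $\{0,\dots,\ell-1\}$. Computed in this ring, the
results have degree $O(BK)$ in $s$ and non-negative coefficients of
$\beta_0=O(B\log\ell)$ bits. They can be read off their values at
$s=2^{\beta_0}$, whose coefficients have $\beta_1=O(BK\beta_0)$ bits.
It is enough to know these modulo $N=(2e+1)^{\beta_1}$.

Since $2e+1$ is prime and $e_i$ divides $e$, each $Y_i^{e_i}-1$ splits
over $\Z/N\Z$, with roots that are distinct modulo $2e+1$. We find them
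by search and Hensel lifting. Evaluation and interpolation, one
variable at a time, then give a cheap isomorphism between
$(\Z/N\Z)[Y]/\langle Y_i^{e_i}-1\rangle$ and $(\Z/N\Z)^D$. It turns $z$
into $D$ points with $c$ coordinates, and the trace into a sum over
these points. The two tasks become the products of
Lemma~\ref{lemma:KU}, by the transpose of $M$ and by $M$ respectively.
\end{proof}

\subsection{Coefficients of high order}

\begin{lemma}\label{lemma:high}
Let $G\in A$ and a denominator $h$ have weight at most $2\omega$, and
write $G/h=\sum_{j\ge0}g_js^j$ with $g_j\in E$. It is cheap to compute
$\Tr(G/h)\bmod s^{B^c}$. Given scalars $u_j\in k$, it is cheap to
compute $\sum_{j<B^c}u_jg_j$.
\end{lemma}
\begin{proof}
For integers $j,\mu\ge0$, say that $\rho\in A$ has {\em type} $(j,\mu)$
if
\[
s^j\rho=1-hr\quad\text{for some $r\in A$ with}\quad
w(r)\le j+\mu-2\omega .
\]
This implies $w(\rho)\le\mu$. The element $1$ has type $(0,0)$, with
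$r=0$. Types add under multiplication, because
$(1-hr)(1-hr')=1-h(r+r'-hrr')$.

Put $\mu_0=2\omega+2m$. Suppose that $\rho$ has type $(j,\mu)$ and
$i\ge\max(0,\mu-\mu_0)$. Let $r_1$ be the expansion of $\rho/h$
truncated modulo $s^i$, so that $w(r_1)\le i+2m$, and put
$\rho'=(\rho-hr_1)/s^i\in A$. Then $s^{j+i}\rho'=1-h(r+s^jr_1)$, so
$\rho'$ has type $(j+i,\mu_0)$.

Applied to $\rho=1$, this reduction gives an element of type
$(j,\mu_0)$ for any $j\le3\mu_0$. For larger $j$, we recursively
compute an element of type $(j',\mu_0)$ with
$j'=\lfloor(j-\mu_0)/2\rfloor$, square it, and reduce with $i=j-2j'$.
Thus it is cheap to find $z_\nu$ of type $(B^\nu,\mu_0)$ for
$0\le\nu<c$.

Let $j=\sum_\nu\kappa_\nu B^\nu$ and $\mu=cB\mu_0$. Then $z^\kappa$ has
type $(j,\mu)$, and with the corresponding $r$,
\[
G/h=rG+s^jz^\kappa G/h,\qquad w(rG)\le j+\mu .
\]
By~\eqref{eq:growth}, both $rG$ and its trace have degree at most
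$j+\mu$. So the coefficient of $s^{j+\mu+1}$ in $G/h$ is the
coefficient of $s^{\mu+1}$ in $z^\kappa G/h$, and the same holds for
their traces. We conclude by Lemma~\ref{lemma:proj}, with $K=\mu+2$ and
$y=G/h$. The terms of order at most $\mu$ are already visible at this
precision.
\end{proof}

\subsection{Proof of the proposition}

The logarithmic derivative of $\Nm(h)$ is $\Tr(J\partial h/(Jh))$, and
Lemma~\ref{lemma:high} expands it beyond order $\omega D$. The
polynomial $\Nm(h)$ has degree at most $\omega D<\ell$ and a known
constant term, so a power series exponential recovers it. This settles
the first task.

For the second one, let $\cL$ be the ring of all $a\in A\otimes k(s)$
that are integral over $k[t]$. Equivalently, $a$ is integral over
$k[s,1/s]$ and bounded on all branches. For $a=\sum a_is^i$, put
$\tail(a)=\sum_{i\ge-2m}a_is^i$.

\begin{lemma}\label{lemma:tail}
Let $a$ be in $\cL$.
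\begin{enumerate}
\item $\tail(a)$ is in $\cL$, and has the same limit as $a$ on every
branch.
\item The expansion of $Ja$ has no term of degree larger than $2m$.
\end{enumerate}
\end{lemma}
\begin{proof}
The difference $a-\tail(a)$ is a finite sum of terms $a_is^i$ with
$i<-2m$. Each lies in $A[1/s]$, and tends to zero on all branches
by~\eqref{eq:growth}. This proves the first claim.

The second claim follows from the classical trace formula. Using
divided differences, write
$\Phi_i(Y)-\Phi_i(Y')=\sum_j\delta_{ij}(Y_j-Y'_j)$, and let
$\Gamma=Y_1\cdots Y_m\det(\delta_{ij})$. If $Y'$ is given the same
weights as $Y$, then $w(\Gamma)\le2m$. Reducing with respect to $Y$
turns $\Gamma$ into $\sum_\alpha Y^\alpha\Gamma_\alpha(s,Y')$, with
$w(\Gamma_\alpha)\le2m$. For branches $\xi\ne\xi'$, the vector
$\xi-\xi'$ is in the kernel of $(\delta_{ij}(\xi,\xi'))$, so
$\Gamma(\xi,\xi')=0$. Moreover $\Gamma(\xi,\xi)=J(\xi)$. Evaluating on
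all branches, we get
\[
Ja=\sum_\alpha\Tr(a\Gamma_\alpha)\,Y^\alpha .
\]
Each trace is in $k[s,1/s]$, and is $O(s^{2m})$ as $s\to\infty$
by~\eqref{eq:growth}.
\end{proof}

Call $a\in\cL$ {\em short} if $a=\tail(a)$, and store it through its
coefficients $a_{-2m},\dots,a_{2m}$. By the second claim, these
determine $Ja$ exactly. Dividing by $J$, we can cheaply expand $a$ to
any small precision. In particular, if $a$ and $a'$ are short, it is
cheap to compute $\tail(aa')$. This is a short element whose limits
are the products of those of $a$ and $a'$.

Let $\Delta s^N$ be the leading term of $\Nm(h)$, and write
\[
U=\frac{\Nm(h)}{\Delta s^N}=\sum_{j=0}^Nu_js^{-j}.
\]
Since $h$ divides $\Nm(h)$ in $A$ and $U$ has limit $1$, the element
$Ug$ is in $\cL$ and has the same limits as $g$. Its coefficient of
$s^i$ is $\sum_ju_jg_{i+j}$, where $g_j=0$ for $j<0$. As $N+2m<B^c$,
Lemma~\ref{lemma:high} gives these coefficients for $|i|\le2m$. So we
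know the short element $\tail(Ug)$, and similarly $y=\tail(Ug')$.

By repeated squaring, taking the tail after each product, we obtain
short elements $z_\nu$ with the same limits as $g^{B^\nu}$, for
$0\le\nu<c$. For $j=\sum_\nu\kappa_\nu B^\nu$, the trace
$\Tr(yz^\kappa)$ lies in $k[t]$, and its constant term is
\[
\pi_j=\sum_\xi\lim g'(\xi)\,\big(\lim g(\xi)\big)^j .
\]
This is also the coefficient of $s^{2m(1+\sum\kappa_\nu)}$ in the trace
of $(s^{2m}y)\prod_\nu(s^{2m}z_\nu)^{\kappa_\nu}$. Hence
Lemma~\ref{lemma:proj}, with $K=2m(cB+1)+1$, gives $\pi_0,\dots,\pi_D$.
For $g'=1$, these are the power sums of the roots of $\tilde q$, from
which a power series exponential gives $\tilde q$. For general $g'$,
$\tilde v$ is the polynomial part of $\tilde q\sum_j\pi_jT^{-j-1}$.
Proposition~\ref{prop:field} is proved.

\section{Describing limit sets}\label{sec:limits}

\subsection{Discarding unbounded branches}

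Proposition~\ref{prop:field} needs functions that are bounded on all
branches. We obtain them as follows. If $a$ is the quotient of an
element of $A$ by a denominator, then $\vartheta a$ vanishes at $s=0$,
so we may define
\[
\iota(a)=\frac1{1+\vartheta a}.
\]
If $a(\xi)$ is bounded, then $\vartheta a(\xi)$ tends to $0$, so
$\iota(a)$ tends to $1$ on $\xi$. Otherwise, let $a_0t^{-r}$, with
$r>0$, be the leading term of $a(\xi)$. If $r\ne0$ in $k$, the leading
term of $1+\vartheta a(\xi)$ is $-ra_0t^{-r}$, so $\iota(a)$ tends to
$0$ on $\xi$. In both cases $a\,\iota(a)$ is bounded.

\begin{corollary}\label{coro:field}
Let $H$ be admissible over $\F_\ell$, with $\ell>C_0^mD$. Within the
cost of Proposition~\ref{prop:field}, up to a constant factor, we can
compute a monic polynomial of degree $D$ that vanishes at the last
coordinate of every point of $Z(H)$.
\end{corollary}
\begin{proof}
Take $g=Y_m\iota(Y_m)=Y_mJ/(J+J\vartheta Y_m)$. By~\eqref{eq:growth},
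the pole orders $r$ of $Y_m$ are fractions in $(0,1)$ with denominator
at most $D$, so they are non-zero in $\F_\ell$. Thus $g$ is bounded on
all branches, and has the same limit as $Y_m$ on the bounded ones. We
return $\tilde q$.
\end{proof}

\begin{prop}\label{prop:limits}
Let $H\in\Z[Y]^m$ be admissible, and let $z,z',R\in\Z[Y]$ have weight
at most $2m$. Suppose that $\beta\ge\log D$ bounds $\log\|\cdot\|$ for
all these polynomials. Let $\cB$ be either the set of bounded branches
with $R(\lim\xi)\ne0$, or the set of those with $R(\lim\xi)=0$, and put
\[
q=\prod_{\xi\in\cB}\big(T-z(\lim\xi)\big),\qquad
v=\sum_{\xi\in\cB}z'(\lim\xi)\,\frac{q}{T-z(\lim\xi)} .
\]
Then $q$, $v$ and $\Nm(J)$ have rational coefficients and height
$m^{O(1)}D\beta$. For any $\eta>0$, they can be computed
deterministically in $2^{O(m)}D^{2+\eta}\beta(1+\log\beta)^{O(1)}$ bit
operations.
\end{prop}
\begin{proof}
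{\em Step 1: Selecting the branches.} On a bounded branch, the function
$s/(1+sR)=1/(t+R)$ is bounded if and only if $R(\lim\xi)\ne0$. Put
$\iota_R=\iota(s/(1+sR))$. According to the definition of $\cB$, let
\[
\chi=\iota_R\prod_i\iota(Y_i)\qquad\text{or}\qquad
\chi=(1-\iota_R)\prod_i\iota(Y_i).
\]
Then $\chi$ tends to $1$ on $\cB$ and to $0$ on the other branches. The
functions $g=z\,\iota(z)\chi$ and $g'=z'\iota(z')\chi$ are bounded on
all branches. They have the same limits as $z$ and $z'$ on $\cB$, and
limit $0$ elsewhere. With the notation of Proposition~\ref{prop:field},
\[
\tilde q=T^{D-|\cB|}q,\qquad \tilde v=T^{D-|\cB|}v .
\]

For a polynomial $a$, we have the formulas
\[
\iota(a)=\frac{J}{J+J\vartheta a},\qquad
\iota_R=\frac{J(1+sR)^2}{J(1+sR)^2-sJ+s^3J\partial R}.
\]
Let $h$ be the product of the $m+3$ denominators that occur. It is
congruent to $D^{m+3}$ in $A/(s)$. We get $g=G/h$ and $g'=G'/h$, where
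$G,G',h\in\Z[s,Y]$ have weight at most $3m^2+16m\le\omega$ and
$\log\|\cdot\|=O(m^2\beta)$. The same goes for $\chi$.

\smallskip\noindent{\em Step 2: Heights.} Let $\Delta s^N$ be the
leading term of $\Nm(h)$, and let $U$ be a new variable. The integer
polynomial
\[
\Nm(Th-G-UG')=\Nm(h)\prod_\xi\big(T-g(\xi)-Ug'(\xi)\big)
\]
has $\Delta(\tilde q-U\tilde v+U^2\cdots)$ as its coefficient of $s^N$.

Let $(s,y)$ be a complex solution of $\Phi=0$ with $|s|=1$, and put
$\rho=\max_i(1,|y_i|^{e_i/2})$. The equations give
$\rho^2\le1+\rho\exp(\beta)$, so $\rho\le1+\exp(\beta)$. Any
$P\in\Z[s,Y]$ satisfies $|P(s,y)|\le\|P\|\rho^{w(P)}$, and a norm is a
product of $D$ such values. Cauchy's inequality on $|s|=|T|=|U|=1$ now
shows that the integer polynomials $\Delta\tilde q$, $\Delta\tilde v$,
$\Nm(h)$ and $\Nm(J)$ have height $m^{O(1)}D\beta$.

\smallskip\noindent{\em Step 3: Chinese remaindering.} We only use
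primes $\ell>C_0^mD$. Modulo such a prime, the normal forms of $G$,
$G'$ and $h$ are obtained from the formulas of Step~1 by
Lemma~\ref{lemma:arith}. Norms commute with reduction. So the first
part of Proposition~\ref{prop:field}, used for $m^{O(1)}D\beta$ primes,
gives $\Nm(h)$ and $\Nm(J)$ over $\Z$. In particular we know $\Delta$.

Suppose now that $\ell$ does not divide $\Delta$. Then $\Nm(h)$ is a
unit in $\Z_{(\ell)}((t))$, so the characteristic polynomial of
$g+Ug'$ has coefficients in $\Z_{(\ell)}((t))[U]$. They involve no
negative power of $t$, since $g$ and $g'$ are bounded over $\Q$. Hence
the reductions of $g$ and $g'$ are bounded on all branches over
$\F_\ell$, and Proposition~\ref{prop:field} returns the reductions of
$\tilde q$ and $\tilde v$. With $\chi$ in place of $g'$, the
coefficient of $T^{D-1}$ in $\tilde v$ gives the integer $|\cB|\le D$.
From $m^{O(1)}D\beta$ such primes, we recover $\Delta\tilde q$ and
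$\Delta\tilde v$.

All these primes are at most $2^{O(m)}D\beta\log(D\beta)$, and are
found by a sieve. Reducing the $2^{O(m)}D$ input coefficients and
reconstructing the output take softly linear time in
$2^{O(m)}D^2\beta$. Using Proposition~\ref{prop:field} with $\eta/2$
absorbs the powers of $\log D$.
\end{proof}

\subsection{Lucky primes}

For an admissible $H\in\Z[Y]^m$, call a prime $\ell$ {\em lucky} if it
does not divide the leading coefficient of $\Nm(J)$. By the
proposition, only $m^{O(1)}D\beta$ primes are unlucky, and we can
recognize them. Let $W$ be the ring of integers in the completion of
the maximal unramified extension of $\Q_\ell$. We embed $\overline\Q$
in an algebraic closure of the fraction field of $W$.

\begin{lemma}\label{lemma:lucky}
If $\ell$ is lucky, then $Z(H)\subset W^m$, and $\det\jac(H)$ takes a
unit value in $W$ at every simple root of $H$.
\end{lemma}
\begin{proof}
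We use Abhyankar's lemma~\cite[Expos\'e~XIII, Proposition~5.2]{SGA1}.
It says the following, for a regular local ring $\mathcal O$ and an
element $t$ of a regular system of parameters. A finite \'etale
$\mathcal O[1/t]$-algebra that is tamely ramified along $t=0$ extends,
after base change, to a finite \'etale algebra over
$\mathcal O[t^{1/N}]$, for some $N\ge1$.

Take $\mathcal O=W[[t]]$. By assumption, $\Nm(J)$ is a unit in
$W((t))=\mathcal O[1/t]$. So $J$ is a unit in
$W((t))[Y]/\langle\Phi\rangle$, and this algebra is finite \'etale over
$W((t))$. It is tamely ramified along $t=0$, because $W$ has
characteristic zero. Since $W[[t^{1/N}]]$ is strictly henselian, its
finite \'etale algebras are split. Therefore all $D$ branches have
coordinates in $W((t^{1/N}))$, which proves the first claim.

For any branch $\xi$, $J(\xi)$ is a unit in $W((t^{1/N}))$, and so is
its factor $\det(\partial\Phi_i/\partial Y_j)(\xi)$. The lowest
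coefficient of this factor is thus a unit in $W$. If $\xi$ tends to a
simple root $y$, this coefficient is $\pm\det\jac(H)(y)$.
\end{proof}

\section{Overview of the main algorithms}\label{sec:overview}

\subsection{Sample points as limits}

The link with real geometry is a classical penalty argument.

\begin{lemma}\label{lemma:real}
Let $Q\in\Z[Y]$ be non-negative on $\R^m$, with $w(Q)\le1$. Then
$H=-\grad(Q)$ is admissible, and $Z(H)$ meets every connected component
of the real zero set of $Q$.
\end{lemma}
\begin{proof}
Differentiation does not increase weights, so $H$ is admissible. As the
$e_i$ are odd, $\psi=\sum_i\big(Y_i^{e_i+1}/(e_i+1)-Y_i\big)$ tends to
$+\infty$ at infinity in $\R^m$. For $t\ne0$, the critical points of
$Q+t\psi$ are the solutions of~\eqref{eq:curve}.

Fix a connected component, let $\mu$ be the minimum of $\psi$ on it,
and let $\mathcal K$ be the compact set where this minimum is attained.
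Take a compact neighborhood $\mathcal U$ of $\mathcal K$ that avoids
the other components. For $t>0$, let $y_t$ minimize $Q+t\psi$ on
$\mathcal U$. From $Q(y_t)+t\psi(y_t)\le t\mu$, we see that
$\psi(y_t)\le\mu$ and that $Q(y_t)\to0$ as $t\to0$. Hence a subsequence
converges to a point $y\in\mathcal K$. Its terms are eventually
interior to $\mathcal U$, so they are critical points. Thus $(0,y)$ is
in the closure of the curve~\eqref{eq:curve}, that is, $y\in Z(H)$.
\end{proof}

We now fix the exponents. Let $e\ge8d$ be the least odd multiple of
$17$ such that $2e+1$ is prime. The prime number theorem for the
progression $35\bmod68$ shows that $e=O(d)$. The variables $X_i$, and
their copies $X'_i$ when we need them, get the exponent $e$. All other
variables get the exponent $17$. A polynomial of degree at most $2d$ in
the former and at most $4$ in the latter then has weight at most
$1/2+8/17<1$.

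\subsection{The algorithms}

Under the assumption of Theorem~\ref{theo:smooth}, we compute critical
points of the distance to a point $a=(a_1,\dots,a_n)\in\Z^n$. With
Lagrange multipliers $L=(L_1,\dots,L_p)$, let
\[
N_i=X_i+\sum_{j=1}^pL_j\frac{\partial f_j}{\partial X_i},\qquad
H^{(i)}=(f_1,\dots,f_p,\ N_1-a_1,\dots,N_i-a_i).
\]
The system $H^{(n)}$ is square and admissible. Let
$\Sigma\subset\C^{n+p}$ be its set of simple roots. We will choose $a$
and a linear form $\lambda\in\Z[X]$ with the following properties.
\begin{description}
\item[$\mathbf P_i$:] $\jac(H^{(i)})$ has rank $p+i$ at every real zero
of $H^{(i)}$ (for $0\le i\le n$).
\item[$\mathbf P'$:] $\lambda$ takes distinct values at the points of
$\Sigma$.
\end{description}
Proposition~\ref{prop:limits} then parameterizes the projection of
$\Sigma$ on the $X$-space.

For Theorem~\ref{theo:general}, we apply Lemma~\ref{lemma:real} to
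$Q=f_1^2+\dots+f_p^2$ and $H=-\grad(Q)$. To separate the limit points,
we adjoin a root of a prime $\ell$. Let $u\le n$ be the least integer
with $3^u\ge n+2$, and in new variables $\Theta_1,\dots,\Theta_u$, put
\begin{equation}\label{eq:plus}
H^+=(H,\ \Theta_1^3-\ell,\ \Theta_2^3-\Theta_1,\dots,
\Theta_u^3-\Theta_{u-1}),\qquad
z=\Theta_u+\sum_{i=1}^n\Theta_u^{i+1}X_i .
\end{equation}
The last $u$ equations have $3^u$ roots, all simple, indexed by the
solutions $\theta=\Theta_u$ of $\theta^{3^u}=\ell$. A branch of $H^+$
is a branch of $H$ paired with a branch of these equations. So $Z(H^+)$
is the set of all pairs $(x,\theta)$ with $x\in Z(H)$ and
$\theta^{3^u}=\ell$. Here we need the following property.
\begin{description}
\item[$\mathbf P''$:] $z$ takes distinct values at the points of
$Z(H^+)$.
\end{description}

Every call to Proposition~\ref{prop:limits} below has $n$ variables of
exponent $e$, at most $3n$ variables of exponent $17$, and
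$\beta=O(n(b+n\log d))$. Hence
\begin{equation}\label{eq:D}
D\le17^{3n}e^n=2^{O(n)}d^n .
\end{equation}
Applying the proposition with $\eta/2$, we see that such a call stays
within the bound~\eqref{eq:main}, and that its output has height
$2^{O(n)}d^n(b+\log d)$. The input polynomials of these calls are
obtained from $F$ by $2^{O(n)}d^n$ sums, derivatives and products for
the first sum of squares, and by $2^{O(n)}$ of them otherwise. Each
operation is softly linear in $2^{O(n)}d^nb$, so this also stays
within~\eqref{eq:main}.

\section{Enforcing $\mathbf P_i$}\label{sec:center}

In this section, $F$ is as in Theorem~\ref{theo:smooth}.

\begin{prop}\label{prop:center}
Within the bound~\eqref{eq:main}, we can compute integers
$0\le a_i\le17^{3n}e^n$ such that $\mathbf P_0,\dots,\mathbf P_n$ hold.
\end{prop}
\begin{proof}
Property $\mathbf P_0$ is the assumption on $F$. Suppose that
$\mathbf P_{i-1}$ holds, so that the real zeros of $H^{(i-1)}$ form a
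smooth manifold. Then $\mathbf P_i$ holds as soon as $a_i$ is not a
critical value of $N_i$ on this manifold.

Let $M$ be a row of $p+i-1$ new variables. Let $Q$ be the sum of the
squares of the entries of
\[
H^{(i-1)}\qquad\text{and}\qquad \grad(N_i)-M\cdot\jac(H^{(i-1)}),
\]
with derivatives taken in $(X,L)$. The critical values of $N_i$ are its
values on the real zero set of $Q$. There are finitely many of them, by
the semi-algebraic Sard theorem~\cite[Theorem~9.6.2]{BCR}. So $N_i$ is
constant on each connected component of that set.

The polynomial $Q$ has degree at most $2d$ in $X$ and at most $4$ in
$(L,M)$, and $\log\|Q\|=O(b+n\log d)$. By Lemma~\ref{lemma:real}, every
critical value is attained on $Z(-\grad Q)$. We apply
Proposition~\ref{prop:limits} with $z=N_i$, keeping the branches where
$R=1$ is non-zero. This gives a monic polynomial $q$, of degree at most
$D$, that vanishes at all critical values. Reduce it modulo the least
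prime larger than $D$ that does not divide its common denominator.
Evaluating the result at $0,\dots,D$ yields a non-root $a_i$.
\end{proof}

\section{Enforcing $\mathbf P'$ and $\mathbf P''$}\label{sec:sep}

Both properties rest on lucky primes. For $\mathbf P'$, a lucky prime
reduces the question to one finite field, where we can afford to work
with all pairs of roots.

\begin{prop}\label{prop:sep}
Given $a$ as in Proposition~\ref{prop:center}, we can compute within
the bound~\eqref{eq:main} a linear form $\lambda$ of height
$O(n\log d)$ that satisfies $\mathbf P'$.
\end{prop}
\begin{proof}
Let $H=H^{(n)}$, $m=n+p$ and $D=17^pe^n$. Compute $\Nm(J)$, and find by
a sieve the least lucky prime $\ell>17\,C_0^{2m+1}D^2$. It satisfies
$\log\ell=O(n\log d+\log b)$.

By Lemma~\ref{lemma:lucky}, the points of $\Sigma$ lie in $W^m$ and
reduce to simple roots of $H$ over $\overline{\F_\ell}$. By uniqueness
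in Hensel's lemma, their reductions are distinct. At a simple root,
$\jac(F)$ has rank $p$, so the equations $N_i=a_i$ determine $L$ from
$X$. Thus the reductions have distinct $X$-parts.

Starting from $\lambda_0=0$, we build forms
$\lambda_i=\lambda_{i-1}+c_iX_i$. We maintain that $\lambda_i$
separates, modulo $\ell$, any two of these reductions that differ in
one of $X_1,\dots,X_i$. Given $\lambda_{i-1}$, consider over $\F_\ell$
the admissible system
\[
H(X,L),\qquad H(X',L'),\qquad \lambda_{i-1}(X-X')+U(X_i-X'_i)
\]
in the $2m+1$ variables $X,L,X',L',U$. The product of its exponents is
$17D^2$. Two reduced points that differ in $X_i$ extend, for a unique
value of $U$, to a root of this system. This root is simple, so it
belongs to the limit set.

Corollary~\ref{coro:field} gives a monic polynomial of degree $17D^2$
that vanishes at all these values of $U$. By fast multipoint
evaluation, we find a non-root $c_i\in\{0,\dots,17D^2\}$. Then
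$\lambda_i$ separates the pairs that differ in $X_i$, and on the other
pairs it behaves as $\lambda_{i-1}$. So $\lambda=\lambda_n$ satisfies
$\mathbf P'$. Each of the $n$ steps takes
$2^{O(n)}D^{2+\eta}(\log\ell)^{O(1)}$ bit operations, for any
prescribed $\eta>0$.
\end{proof}

For singular inputs, distinct limit points may collide modulo a lucky
prime. However, their coordinates are unramified at this prime, and
this is all we need.

\begin{prop}\label{prop:ram}
If $\ell>3$ is lucky for $H$, then the system and the polynomial
in~\eqref{eq:plus} satisfy $\mathbf P''$.
\end{prop}
\begin{proof}
Suppose that $z$ takes the same value at $(x,\theta)$ and
$(x',\zeta\theta)$, where $x,x'\in Z(H)$ and $\zeta^{3^u}=1$. The
coordinates of $x$ and $x'$ are in $W$ by Lemma~\ref{lemma:lucky}, and
so is $\zeta$, since $\ell\ne3$. The polynomial $T^{3^u}-\ell$ is
Eisenstein over $W$, so $\theta,\dots,\theta^{n+1}$ are linearly
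independent over $W$. In the relation
\[
(1-\zeta)\theta+\sum_{i=1}^n(x_i-\zeta^{i+1}x'_i)\,\theta^{i+1}=0,
\]
the first coefficient gives $\zeta=1$, and the others give $x=x'$.
\end{proof}

\section{Analysis of the main algorithms}\label{sec:analysis}

\subsection{Description of the algorithms}

\noindent{\bf Algorithm 1} (for Theorem~\ref{theo:smooth}).
\begin{enumerate}
\item Compute $a$ by Proposition~\ref{prop:center}.
\item Compute $\lambda$ by Proposition~\ref{prop:sep}.
\item For $i=1,\dots,n$, apply Proposition~\ref{prop:limits} to
$H^{(n)}$, $z=\lambda$ and $z'=X_i$, keeping the branches where
$R=\det\jac(H^{(n)})$ has a non-zero limit. Call the output $(q,v_i)$.
\item Return $((q,v_1,\dots,v_n),\lambda)$.
\end{enumerate}

\noindent{\bf Algorithm 2} (for Theorem~\ref{theo:general}).
\begin{enumerate}
\item Compute $Q=f_1^2+\dots+f_p^2$ and $H=-\grad(Q)$.
\item Compute $\Nm(J)$ for $H$, and the least lucky prime $\ell>3$.
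\item For $i=1,\dots,n$, apply Proposition~\ref{prop:limits} to $H^+$
and $z$ from~\eqref{eq:plus}, and to $z'=X_i$, keeping the branches
where $R=Q$ has limit zero. Call the output $(q,v_i)$.
\item Return $(q,v_1,\dots,v_n)$.
\end{enumerate}

\subsection{Correctness and bit operation cost}

In Algorithm~1, the selected branches correspond bijectively to
$\Sigma$. By $\mathbf P'$, $q$ is squarefree. At its root
$\tau=\lambda(x)$, we have $v_i(\tau)=x_iq'(\tau)$. So the output is a
zero-dimensional parameterization of the projection of $\Sigma$, which
is contained in $V$.

Every connected component of $V\cap\R^n$ is closed, so it has a point
$x$ nearest to $a$. As $\jac(F)$ has rank $p$ at $x$, the Lagrange
multiplier rule extends $x$ to a real zero of $H^{(n)}$. This zero is
in $\Sigma$, by $\mathbf P_n$. Finally, $H^{(n)}$ consists of $p$
equations of bidegree at most $(d,0)$ in $(X,L)$ and $n$ equations of
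bidegree at most $(d-1,1)$. The multihomogeneous B\'ezout bound gives
$|\Sigma|\le\binom npd^p(d-1)^{n-p}$.

In Algorithm~2, $\mathbf P''$ shows that each root $\tau$ of $q$ comes
from a single pair $(x,\theta)$, with $x\in Z(H)$ and $Q(x)=0$. If
$\tau$ has multiplicity $\mu$, then $q'/q$ and $v_i/q$ have at most
simple poles at $\tau$, with residues $\mu$ and $\mu x_i$. So $v_i/q'$
is regular at $\tau$, with value $x_i$. The output is therefore a
generalized parameterization whose zeros are the points of $Z(H)$ where
$Q$ vanishes. The real ones lie on $V$, and they meet every connected
component by Lemma~\ref{lemma:real}. A real root $\tau$ gives a real
zero, and a real zero $x$ is given by the real root attached to the
real value of $\theta$. The degree of $q$ is bounded by~\eqref{eq:D}.

As for the cost, each algorithm makes $O(n)$ calls to
Proposition~\ref{prop:limits}, and Algorithm~1 also makes $n$ calls to
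Corollary~\ref{coro:field}. The integers $a_i$, the coefficients of
$\lambda$ and the prime $\ell$ have $O(n\log d+\log b)$ bits. So all
inputs, including the determinant $R$ in Algorithm~1, satisfy the bound
on $\beta$ announced in Section~\ref{sec:overview}. The estimates made
there give the cost~\eqref{eq:main} and the height of the output. This
proves Theorems~\ref{theo:smooth} and~\ref{theo:general}.

\subsection{Size of the output}

The last statement bounds the output size of any algorithm that, as
in~\cite{EGS}, returns at most $n$ zero-dimensional parameterizations.
The size is measured by the product of degree and height.

\begin{prop}\label{prop:lower}
For $1\le p\le n$ and $d\ge4$, there is a system $F$ of degree at most
$d$ and height $O((n+d)\log d)$, with $\jac(F)$ of rank $p$ on all of
$V$, that has the following property. If the zeros of at most $n$
zero-dimensional parameterizations meet every connected component of
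$V\cap\R^n$, then one of them satisfies
\[
\deg(q)\,\big(\htt(q)+\log(1+\deg q)\big)
=\Omega\big(\lfloor d/2\rfloor^{2n}/n^2\big).
\]
\end{prop}
\begin{proof}
Let $r=\lfloor d/2\rfloor$ and $g=(T-1)\cdots(T-r)$. The polynomial
$S=\sum_{i\ge p}g(X_i)^2$ has at most $d^n$ critical values, so there
is an integer $17\le N\le d^n+17$ such that $1/N$ is not one of them.
Take $f_i=g(X_i)$ for $i<p$, and $f_p=NS-1$. The rank condition holds.

Since $|g|\ge1/4$ at half-integers, no point of $V\cap\R^n$ has a
half-integer coordinate. By the intermediate value theorem, $V$ meets
each unit cube centered at a point of $\{1,\dots,r\}^n$. So there are
at least $r^n$ connected components, and one of the polynomials $q$ has
at least $r^n/n-1\ge r^n/(2n)$ non-zero real roots.

By the Erd\H{o}s--Tur\'an theorem~\cite{ET}, a polynomial
$\sum_{j\le M}q_jT^j$ with $q_0q_M\ne0$ has at most
$32\big(M\log(\sum_j|q_j|/\sqrt{|q_0q_M|})\big)^{1/2}$ real roots.
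Apply this to $q$, after clearing denominators and removing a possible
factor $T$.
\end{proof}

\end{document}
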